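\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wh}{\widehat}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\textbf{A short proof of the singularity degree formula\\ for structured random matrices}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The density of states of a Hermitian random matrix with a block variance profile can diverge at the origin. Kr\"uger and Renfrew proved that, in the absence of a point mass, it is asymptotic to a positive multiple of $\abs{\tau}^{-\ell/(\ell+2)}$, where $\ell$ is the length of a longest chain of blocks in the profile. We give a short proof of this theorem. On the imaginary line the Dyson equation describes a flow through an acyclic graph, and two paths in this graph determine the exponent. Algebraicity of the solution then carries the result to the real line.
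\end{abstract}

\section{Introduction}

When all entries of a large Hermitian random matrix have the same variance, its eigenvalues follow the semicircle law. Many other limiting distributions appear once the variances depend on the position of the entry. In the basic model of this kind the matrix consists of $K\times K$ blocks of size $N\times N$. Its entries are centered and independent up to symmetry, and those in block $(i,j)$ have variance $s_{ij}/N$. The symmetric matrix $S=(s_{ij})_{i,j=1}^K$ is the \emph{variance profile}.

As $N\to\infty$ the spectrum is described by the vector Dyson equation (see e.g.\ \cite{Shl})
\begin{equation}\label{Dyson}
-\frac{1}{m_i(z)}=z+\sum_{j=1}^K s_{ij}\,m_j(z)\,,\qquad \im z>0\,.
\end{equation}
For each $z$ this equation has exactly one solution with all $\im m_i(z)>0$. The solution is holomorphic in $z$, and its average $\avg{m}=\frac1K\sum_i m_i$ is the Stieltjes transform of a probability measure $\rho$ on $\R$, the \emph{self-consistent density of states} \cite{AEK,HRS}.

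Away from the origin $\rho$ has a locally bounded density \cite{AEK}. At the origin its behavior depends on which entries of $S$ vanish. Kr\"uger and Renfrew \cite{KR} showed that either there is a point mass, or the density is asymptotic to a positive multiple of $\abs{\tau}^{-\sigma}$ with $\sigma=\ell/(\ell+2)$, for an integer $\ell$ determined by the zero pattern. Kolupaiev \cite{Kol} found the exponent for staircase profiles independently. Later work treats non-Hermitian models \cite{KR2}, scaling limits at the singularity \cite{EK} and matrix semicircular elements with two generators \cite{Kar2}.

The proof in \cite{KR} first finds the power law of every component $m_i$. This requires an existence, uniqueness and stability theory for a min-max averaging problem on a directed graph. The Dyson equation is then rescaled by these power laws. Its limit at $z=0$ is degenerate, so some of the equations are replaced by subleading constraints, and the linearization of the new system is shown to be invertible.

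In this work we prove the theorem without the averaging problem and without the rescaled system. At $z=\ii\eta$ the Dyson equation says that a certain flow through the blocks of $S$ is conserved. The total strength of this flow is comparable to $\eta\abs{\avg{m}}$. A longest path from the source to the sink has $\ell+2$ edges, and along any such source-to-sink path, longest or not, the product of the edge flows telescopes to a quantity comparable to $\eta^2$. No edge carries more than the total strength, and on some path every edge carries a fixed fraction of it. Therefore $(\eta\abs{\avg{m}})^{\ell+2}$ is comparable to $\eta^2$, which gives the exponent. This two-sided estimate already implies the exact asymptotics of the density, because $\avg{m}$ is an algebraic function.

Several ingredients come from earlier work. The estimate \eqref{block comparison} and the identity \eqref{conservation} appear in the proof of \cite[Proposition~3.2]{KR}, and longest paths enter \cite{KR} in the first stage of solving the averaging problem. There \eqref{block comparison} is derived from a variational principle of \cite{AEK} and Perron--Frobenius theory, while we obtain it by sorting the components of the solution. Following the heaviest edge is a standard device for network flows (cf.\ \cite{FF}). Algebraicity of Stieltjes transforms in free probability is well known \cite{SS}. Kargin \cite{Kar1,Kar2} uses it for matrix semicircular elements, and in \cite{Kar2} combines it with two-sided bounds on the imaginary line to show that the exponent is invariant under congruence. Our contribution is the direct estimate of $\avg{m}$ in Section~\ref{sec:imaginary} and the resulting short proof. We prove every step and use no result of \cite{KR,Kar1,Kar2}.

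\section{Main results}

Throughout, $S\in\R^{K\times K}$ is symmetric with non-negative entries, and $[K]:=\{1,\dots,K\}$. For $I,J\subset[K]$ we write $S_{IJ}:=(s_{ij})_{i\in I,j\in J}$. The matrix $S$ has \emph{support} if there is a permutation $\pi$ of $[K]$ with $s_{i\pi(i)}>0$ for all $i$. The following formula from \cite[Proposition~2.1]{KR} explains why support is the natural assumption. It is not needed for the main theorem, and we give a short proof in Appendix~\ref{sec:mass}.

\begin{proposition}[Point mass at zero]\label{prp:mass}
Let $d$ be the maximum of $\abs{I}+\abs{J}-K$ over all, possibly empty, $I,J\subset[K]$ with $S_{IJ}=0$. Then $\rho(\{0\})=d/K$. This mass vanishes if and only if $S$ has support.
\end{proposition}

A non-negative $k\times k$ matrix $R$ is \emph{fully indecomposable (FID)} if $R_{IJ}\neq0$ for all non-empty $I,J\subset[k]$ with $\abs{I}+\abs{J}\ge k$. The integer $\ell$ is defined through the normal form of \cite[Lemma~2.2]{KR}, which we state in terms of index sets.

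\begin{definition}[Normal form]\label{def:normal}
Let $L,M\ge0$ be integers and $n:=L+2M$. For $a\in[n]$ set $\wh a:=a$ if $M<a\le M+L$, and $\wh a:=n+1-a$ otherwise. A partition of $[K]$ into non-empty blocks $I_1,\dots,I_n$ is a normal form of $S$ if the submatrices $S_{ab}:=S_{I_aI_b}$ satisfy the following conditions:
\begin{enumerate}
\item[(i)] $\abs{I_a}=\abs{I_{\wh a}}$ and $S_{a\wh a}$ is FID for every $a$;
\item[(ii)] $S_{a\wh b}=0$ whenever $a>b$.
\end{enumerate}
\end{definition}

\begin{lemma}[Existence of a normal form]\label{lmm:normal}
If $S$ has support, then it has a normal form.
\end{lemma}

The proof of this lemma is given in Appendix~\ref{sec:matrices}.

\begin{definition}[Chains and length]\label{def:length}
Given a normal form, we write $a\lhd b$ if $a\ne b$ and $S_{a\wh b}\neq0$. A chain of length $r\ge0$ is a sequence $a_0\lhd a_1\lhd\dots\lhd a_r$. The largest length of a chain is denoted by $\ell=\ell_\lhd(S)$.
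\end{definition}

By (ii), $a\lhd b$ implies $a<b$, and so $\ell<n$. We can now state the theorem of Kr\"uger and Renfrew \cite[Theorem~2.8]{KR}. Its proof is completed at the end of Section~\ref{sec:expansion}.

\begin{theorem}[Classification of singularities]\label{thr:main}
Let $S$ be a symmetric matrix with non-negative entries that has support. Compute $\ell$ from any normal form of $S$ and set $\sigma:=\frac{\ell}{\ell+2}$. In a neighborhood of the origin $\rho$ has a Lebesgue density $\rho(\tau)$, which is continuous for $\tau\ne0$, and the limit
\[
\lim_{\tau\to0}\,\abs{\tau}^{\sigma}\rho(\tau)
\]
exists and is finite and positive.
\end{theorem}

\begin{remark}
Since $\rho$ determines $\sigma$, the theorem also shows that $\ell$ is the same for all normal forms. The exponents of the individual components $m_i$, which are found in \cite{KR} along the way, do not enter the theorem, and we do not compute them.
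\end{remark}

The proof has two parts. In Section~\ref{sec:imaginary} we determine the size of $\avg{m}$ on the imaginary line up to constants. In Section~\ref{sec:expansion} we deduce the asymptotics of the density. Apart from the properties of $m$ stated after \eqref{Dyson}, we use only Stieltjes inversion and two textbook facts about algebraic functions, which are stated in Section~\ref{sec:expansion}.

\subsection*{Notation}

For positive quantities, $\varphi\lesssim\psi$ and $\psi\gtrsim\varphi$ mean that $\varphi\le C\psi$ with a constant $C$ that depends only on $S$. If $\varphi\lesssim\psi\lesssim\varphi$, we write $\varphi\sim\psi$. The average of the entries of $x\in\C^K$ is $\avg{x}$. The letters $i,j$ denote indices in $[K]$, and $a,b$ denote block indices in $[n]$. Fractional powers are principal branches.

\section{Singularity degree on the imaginary line}\label{sec:imaginary}

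For $\re\zeta>0$ we set $v(\zeta):=-\ii\,m(\ii\zeta)$. By \eqref{Dyson}, $v$ is the unique solution with positive real parts of
\begin{equation}\label{QVE}
1=\zeta\,v_i+\sum_{j=1}^K v_i\,s_{ij}\,v_j\,,\qquad i\in[K]\,.
\end{equation}
In this section $\zeta=\eta\in(0,1]$. Then $\overline v$ is also such a solution, so all $v_i$ are real and positive. Every term on the right of \eqref{QVE} is therefore at most $1$, which gives
\begin{equation}\label{a priori}
\eta\,v_i\le1\,,\qquad\text{and}\qquad v_iv_j\lesssim1\quad\text{whenever } s_{ij}>0\,.
\end{equation}

\begin{proposition}[Size of the averaged solution]\label{prp:size}
In the setting of Theorem~\ref{thr:main},
\[
\avg{v(\eta)}\sim\eta^{-\sigma}\,,\qquad \eta\in(0,1]\,.
\]
\end{proposition}

\begin{proof}
Let $k_a:=\abs{I_a}$ and $u_a:=\sum_{i\in I_a}v_i$. The argument has three steps. We compare the components within a block, construct the flow, and evaluate it along two chains.

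\medskip\noindent
\emph{Step 1:} We show that
\begin{equation}\label{block comparison}
v_i\sim u_a\sim\frac{1}{u_{\wh a}}\,,\qquad a\in[n]\,,\ i\in I_a\,.
\end{equation}
Multiply \eqref{QVE} by $\log v_i$ and sum over $i$. Since $S$ is symmetric,
\begin{equation}\label{log identity}
\sum_i\log v_i=\eta\sum_i v_i\log v_i+\frac12\sum_{i,j}s_{ij}\,v_iv_j\log(v_iv_j)\,.
\end{equation}
As $x\log x\ge-1$ for $x>0$, the right side is at least $-K-\frac12\sum_{i,j}s_{ij}$. Thus $\prod_i v_i\gtrsim1$.

For each $a$, list the values $v_i$ with $i\in I_a$ in decreasing order, $x_{a,1}\ge\dots\ge x_{a,k_a}$. Let $p,q\in[k_a]$ with $p+q\ge k_a$. Because $S_{a\wh a}$ is FID, there is an entry $s_{ij}>0$ with $i$ among the first $p$ indices in the list for $a$ and $j$ among the first $q$ indices in the list for $\wh a$. By \eqref{a priori},
\begin{equation}\label{sorted}
x_{a,p}\,x_{\wh a,q}\le v_iv_j\lesssim1\,,\qquad p+q\ge k_a\,.
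\end{equation}
In particular, every factor of the product
\[
\prod_{a=1}^n\prod_{p=1}^{k_a}\bigl(x_{a,p}\,x_{\wh a,k_a+1-p}\bigr)=\prod_{i=1}^K v_i^2\gtrsim1
\]
is $\lesssim1$. Hence every factor is $\sim1$. For $p<k_a$ we combine this with \eqref{sorted} and get
\[
x_{a,p}\,x_{\wh a,k_a-p}\lesssim1\sim x_{a,p+1}\,x_{\wh a,k_a-p}\,,
\]
that is, $x_{a,p}\lesssim x_{a,p+1}$. So all values in a block are comparable, and $u_au_{\wh a}\sim x_{a,1}\,x_{\wh a,k_a}\sim1$. This proves \eqref{block comparison}.

\medskip\noindent
\emph{Step 2:} We define the flow from block $a$ to block $b$ by
\[
w_{ab}:=\sum_{i\in I_a}\sum_{j\in I_{\wh b}}v_i\,s_{ij}\,v_j\,.
\]
For $a\ne b$ it vanishes unless $a\lhd b$, and \eqref{block comparison} gives
\begin{equation}\label{edge}
w_{ab}\sim u_a\,u_{\wh b}\sim\frac{u_a}{u_b}\,,\qquad a\lhd b\,.
\end{equation}
Summing \eqref{QVE} over $I_a$ yields $k_a=\eta u_a+\sum_b w_{ab}$. Summing it over $I_{\wh a}$ yields $k_a=\eta u_{\wh a}+\sum_b w_{ba}$, by the symmetry of $S$. We subtract $w_{aa}$ from both and obtain
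\begin{equation}\label{conservation}
t_a:=\eta\,u_a+\sum_{b:\,a\lhd b}w_{ab}=\eta\,u_{\wh a}+\sum_{b:\,b\lhd a}w_{ba}\,.
\end{equation}
The first expression is the outflow of block $a$, of which $\eta u_a$ goes to a sink. The second is the inflow, of which $\eta u_{\wh a}$ comes from a source.

We claim that for every $a$ there is a chain $a=a_0\lhd\dots\lhd a_r$, with $0\le r\le\ell$, such that
\begin{equation}\label{heavy chain}
\frac{u_{a_{p-1}}}{u_{a_p}}\gtrsim t_a\quad\text{for }1\le p\le r\,,\qquad\text{and}\qquad \eta\,u_{a_r}\gtrsim t_a\,.
\end{equation}
To construct it, suppose the chain has reached block $b$. The outflow of $b$ has at most $n$ terms, so one of them is at least $t_b/n$. If $\eta u_b\ge t_b/n$, we stop. Otherwise we move to a block $b'$ with $b\lhd b'$ and $w_{bb'}\ge t_b/n$. Since $w_{bb'}$ is part of the inflow of $b'$, we have $t_{b'}\ge t_b/n$. The process stops after at most $\ell<n$ moves, so every selected term is at least $n^{-n}t_a$. With \eqref{edge} this gives \eqref{heavy chain}.

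\medskip\noindent
\emph{Step 3:} Let $V:=\max_a u_a\sim\avg{v}$. By \eqref{block comparison} and \eqref{a priori} we have $V^{-1}\lesssim u_a\le V$ for all $a$, and $\eta V\lesssim1$.

The last bound in \eqref{heavy chain} shows that $t_a\lesssim\eta V$ for all $a$. Therefore $u_a/u_b\sim w_{ab}\le t_a\lesssim\eta V$ whenever $a\lhd b$. Multiplying these bounds along a longest chain $b_0\lhd\dots\lhd b_\ell$, we find
\[
V^{-2}\lesssim\frac{u_{b_0}}{u_{b_\ell}}\lesssim(\eta V)^{\ell}\,.
\]
For the opposite bound choose $a$ with $u_{\wh a}=V$. Then $u_a\sim V^{-1}$, and $t_a\ge\eta V$ by \eqref{conservation}. The chain from \eqref{heavy chain} satisfies $u_{a_r}\gtrsim V$, and so
\[
V^{-2}\gtrsim\frac{u_{a_0}}{u_{a_r}}\gtrsim(\eta V)^{r}\gtrsim(\eta V)^{\ell}\,,
\]
where the last step uses $r\le\ell$ and $\eta V\lesssim1$. Together the two bounds say that $V^{\ell+2}\sim\eta^{-\ell}$, which is the assertion.
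\end{proof}

\section{Expansion at the singularity}\label{sec:expansion}

To pass from the imaginary line to the real line we use two classical facts.
\begin{enumerate}
\item[(A)] \emph{Derivation criterion} \cite[Chapter~VIII, \S5]{Lang}. A finitely generated extension $E/E_0$ of fields of characteristic zero is algebraic if every derivation $D:E\to E$ that vanishes on $E_0$ is zero.
\item[(B)] \emph{Puiseux's theorem} \cite[Chapter~8, \S2]{Ahl}. Let $g\not\equiv0$ be holomorphic on $\{\re\zeta>0\}$ and algebraic over $\C(\zeta)$. Then there are $\alpha\in\mathbb{Q}$, an integer $Q\ge1$ and a function $\psi$, holomorphic near $0$ with $\psi(0)\ne0$, such that $g(\zeta)=\zeta^{\alpha}\psi(\zeta^{1/Q})$ for all sufficiently small $\zeta$ with $\re\zeta>0$.
\end{enumerate}

\begin{lemma}[Algebraicity]\label{lmm:algebraic}
The function $\avg{v(\zeta)}$ is algebraic over $\C(\zeta)$.
\end{lemma}

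\begin{proof}
Let $E:=\C(\zeta,v_1,\dots,v_K)$, a subfield of the meromorphic functions on $\{\re\zeta>0\}$, and let $D$ be a derivation of $E$ that vanishes on $\C(\zeta)$. We apply $D$ to $1/v_i=\zeta+\sum_j s_{ij}v_j$ and multiply by $v_i$. The result is
\[
(1+F)\,y=0\,,\qquad\text{where}\quad y_i:=\frac{Dv_i}{v_i}\,,\quad F_{ij}:=v_i\,s_{ij}\,v_j\,.
\]
At $\zeta=1$ the matrix $F$ has non-negative entries and row sums $1-v_i(1)<1$, by \eqref{QVE}. Hence $1+F$ is invertible at this point, and $\det(1+F)$ is a non-zero element of $E$. It follows that $y=0$ and thus $D=0$. By (A), every element of $E$ is algebraic over $\C(\zeta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:main}]
By Lemma~\ref{lmm:algebraic} and (B) we have $\avg{v(\zeta)}=\zeta^{\alpha}\psi(\zeta^{1/Q})$ for small $\zeta$ with $\re\zeta>0$. Letting $\zeta=\eta\downarrow0$ and comparing with Proposition~\ref{prp:size}, we see that $\alpha=-\sigma$ and that $\psi(0)$ is real and positive. Thus
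\[
\avg{m(z)}=\ii\,(-\ii z)^{-\sigma}\,\psi\bigl((-\ii z)^{1/Q}\bigr)
\]
for all small $z$ with $\im z>0$. The right side extends continuously to small real $z=\tau\ne0$. By Stieltjes inversion, $\rho$ has a continuous density in a punctured neighborhood of the origin, given by
\[
\rho(\tau)=\frac1\pi\re\Bigl[(-\ii\tau)^{-\sigma}\psi\bigl((-\ii\tau)^{1/Q}\bigr)\Bigr]
=\abs{\tau}^{-\sigma}\Bigl(\frac{\psi(0)}{\pi}\cos\frac{\pi\sigma}{2}+O\bigl(\abs{\tau}^{1/Q}\bigr)\Bigr)\,.
\]
Since $0\le\sigma<1$, the cosine is positive and $\rho(\{0\})=\lim_{\eta\downarrow0}\eta\avg{v(\eta)}=0$. This proves the theorem.
\end{proof}

\appendix

\section{Non-negative matrices}\label{sec:matrices}

The normal form is a symmetric arrangement of the Dulmage--Mendelsohn decomposition \cite{DM}, and it can be constructed directly.

\begin{proof}[Proof of Lemma~\ref{lmm:normal}]
Fix a permutation $\pi$ with $s_{i\pi(i)}>0$ for all $i$. Consider the directed graph on $[K]$ in which $i\to j$ if $s_{i\pi(j)}>0$. It has a loop at every vertex. The blocks will be its strongly connected components.

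For each component $A$, the matrix $(s_{i\pi(j)})_{i,j\in A}$ is FID. Otherwise there are non-empty $I,J\subset A$ with $\abs I+\abs J\ge\abs A$ and no edge from $I$ to $J$. The loops force $I\cap J=\emptyset$, so $J=A\setminus I$. This contradicts the strong connectivity of $A$.

By the symmetry of $S$, the edge $i\to j$ gives an edge $\pi(j)\to\pi^{-1}(i)$. Applied to the loops, this shows that $j\to\pi^{-2}(j)$ for all $j$. Since $\pi$ has finite order, each orbit of $\pi^2$ lies in a single component. Consequently, $i\to j$ implies that there is a path from $\pi(j)$ to $\pi(i)$. So $\pi$ maps each component into a component, while $\pi^2$ maps each component onto itself. Therefore $A\mapsto\wh A:=\pi(A)$ is an involution on the set of components, and $S_{A\wh A}$ is FID.

For components $A\ne B$ write $A\lhd B$ if $S_{A\wh B}\ne0$, that is, if there is an edge from $A$ to $B$. This relation has no cycles, and $A\lhd B$ is equivalent to $\wh B\lhd\wh A$ because $S$ is symmetric. Let $h(A)$ be the largest length of a chain ending in $A$, and set $\varphi(A):=h(A)-h(\wh A)$. Then $\varphi(\wh A)=-\varphi(A)$, and $A\lhd B$ implies $\varphi(A)<\varphi(B)$.

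From each pair $\{A,\wh A\}$ with $A\ne\wh A$ select one member with $\varphi\le0$. List the selected components as $I_1,\dots,I_M$ in order of non-decreasing $\varphi$. Continue the list with the $L$ components that satisfy $A=\wh A$, and finish it with $\pi(I_M),\dots,\pi(I_1)$. Then $\pi(I_a)=I_{\wh a}$, which gives (i) of Definition~\ref{def:normal}. The function $\varphi$ is non-decreasing along the whole list, which gives (ii).
\end{proof}

\section{Point mass at zero}\label{sec:mass}

We use K\"onig's theorem \cite[Section~1.2]{BR}: the largest number of positive entries of $S$ in pairwise distinct rows and columns equals the smallest number of rows and columns that cover all positive entries. The latter number is $K-d$. In particular, $d=0$ exactly when $S$ has support.

\begin{proof}[Proof of Proposition~\ref{prp:mass}]
We have $K\rho(\{0\})=\lim_{\eta\downarrow0}\eta\sum_i v_i(\eta)$, and \eqref{QVE}, \eqref{a priori} and \eqref{log identity} hold for every $S$. If $S_{IJ}=0$, then \eqref{QVE} gives
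\[
\abs I-\eta\sum_{i\in I}v_i=\sum_{j\notin J}\sum_{i\in I}v_i\,s_{ij}\,v_j\le K-\abs J\,.
\]
Hence $\eta\sum_i v_i\ge d$. By K\"onig's theorem there is a permutation $\pi$ with $s_{i\pi(i)}>0$ for all but $d$ indices $i$. So \eqref{a priori} implies $\prod_i v_i^2=\prod_i v_iv_{\pi(i)}\lesssim\eta^{-2d}$. We insert this bound and
\[
\eta v_i\log v_i=\eta v_i\log(\eta v_i)+\eta v_i\abs{\log\eta}\ge-1+\eta v_i\abs{\log\eta}
\]
into \eqref{log identity}, and bound its last sum from below as before. This yields $\eta\sum_i v_i\le d+C/\abs{\log\eta}$ for $\eta<1$, with $C=C(S)$. Letting $\eta\downarrow0$ finishes the proof.
\end{proof}

\end{document}
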